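\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\vp}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[On non-synchronization of planar reflecting flows]{On non-synchronization of planar flows generated by an SDE with normal reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two reflected Brownian motions in a planar domain driven by the same Wiener process. We construct a bounded domain, smooth except at one boundary point, in which the equation has a unique strong solution and the distance between two solutions does not tend to zero, even in probability. In the exterior of a disc we show that the distance is of order $\sqrt{\ln t}$ and find its limit law. This answers two questions of Burdzy, Chen and Jones.
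\end{abstract}
\maketitle

\section*{Introduction}

Let $D$ be a planar domain with inward unit normal $n$. This paper deals with the Skorokhod equation
\begin{equation}\label{eq}
\left\{
\begin{aligned}
d\vp_t(x)&=n(\vp_t(x))\,dl_t(x)+dw(t),\qquad \vp_t(x)\in\overline D,\\
\vp_0(x)&=x,
\end{aligned}\right.
\end{equation}
where $(w(t))_{t\ge0}$ is a planar Wiener process. The local time $l_t(x)$ is continuous and nondecreasing, starts from $0$, and grows only when $\vp_t(x)\in\partial D$. The question is whether the common noise brings two solutions together.

For an equation on the line with additive noise and a confining drift of bounded variation, Aryasova and Pilipenko \cite{AP} expressed the distance between two solutions through local times. They proved that the solutions never meet and that $t^{-1}\ln|\vp_t(y)-\vp_t(x)|$ has a deterministic limit. Equation \eqref{eq} is a planar model of the same kind: its drift is singular, and the distance changes only through local time. However, the solutions are no longer ordered.

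Cranston and Le Jan \cite{CL1,CL2} proved non-coalescence for \eqref{eq} in the disc and in a large class of convex domains. Burdzy and Chen \cite{BC} showed that the distance tends to zero in polygonal domains, with any finite number of holes, and in domains lying between two graphs with Lipschitz constants less than $1$. For bounded $C^4$ domains satisfying some non-degeneracy assumptions, Burdzy, Chen and Jones \cite{BCJ} introduced an explicit number $\Lambda(D)$. They proved that if $\Lambda(D)>0$, then the distance decays exponentially with rate $\Lambda(D)/(2|D|)$, and that this is the case when $D$ has at most one hole. They also found that $\Lambda=0$ for the exterior of a disc, and they asked the following questions.
\begin{itemize}
\item \cite[Problem 2.1(i)]{BCJ}. Is there a bounded planar domain in which $\limsup_{t\to\infty}|\vp_t(y)-\vp_t(x)|>0$ with positive probability?
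\item \cite[Problem 2.6]{BCJ}. Does the distance tend to zero almost surely in the exterior of a disc?
\end{itemize}
The first question is posed for arbitrary domains, with the comment that the pair of processes should be strong Markov, as it is when \eqref{eq} has a unique strong solution. In dimension three, Burdzy, Chen and Pal \cite{BCP} proved non-convergence outside a small ball in a flat torus.

We show that the answer to the first question is yes and the answer to the second is no. The idea of using many small, well separated holes is from \cite[Section 2]{BCJ}. Round holes were set aside there because they contribute nothing to $\Lambda$. We use the fact that they still contribute to the fluctuations of the logarithm of the distance.

\section{The main results}

We identify $\mathbb R^2$ with $\mathbb C$ and denote open discs by $B(a,r)$. Let $a_j\in\mathbb C$ and $R_j,r_j>0$, $j\ge1$, satisfy the following conditions.
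\begin{enumerate}[(A)]
\item $a_j\to0$, and the discs $B(a_j,R_j)$ are pairwise disjoint and lie in $\{0<|x|<1/2\}$;
\item $r_j\le\veps_0R_j^2$, where $\veps_0\in(0,1/100)$ is a small absolute constant, fixed in the proofs of Lemmas \ref{neumann} and \ref{logdist};
\item there are $\kappa\in(0,1)$ and $C>0$ such that $\ln(1/r_j)\le Cj^\kappa$ for all $j$.
\end{enumerate}
For instance, one may take centres $1/j$ and radii $r_j=j^{-5}$ for all large $j$ (see Section \ref{examples}). Put
\begin{equation}\label{domain}
H_j=\overline{B(a_j,r_j)},\qquad D=\{0<|x|<1\}\setminus\bigcup_{j\ge1}H_j,\qquad S=\overline D\setminus\{0\}.
\end{equation}
Then $D$ is a bounded connected open set. Its boundary consists of disjoint circles and the point $0$.

\begin{Theorem}\label{bounded}
Let $D$ be given by \eqref{domain} and let (A), (B), (C) hold. Then
\begin{enumerate}[1)]
\item For every $x\in S$ equation \eqref{eq} has a unique strong solution, and this solution never visits $0$. The two-point motion is a strong Markov process.
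\item There is $\delta_0>0$ such that for all distinct $x,y\in S$, almost surely, $\vp_t(x)\ne\vp_t(y)$ for all $t\geq0$ and
$$
\limsup_{t\to\infty}|\vp_t(y)-\vp_t(x)|\ge\delta_0 .
$$
\item For all distinct $x,y\in S$ and $0<p<\frac{1-\kappa}{1+\kappa}$,
$$
\sup_{t\ge0}\E\bigl|\ln|\vp_t(y)-\vp_t(x)|\bigr|^p<\infty .
$$
In particular, the distance does not tend to zero in probability along any sequence of times.
\item The two-point motion has a stationary distribution that gives no mass to the diagonal.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The proof needs infinitely many holes. We make no claim about domains whose boundary is smooth everywhere, which are the subject of \cite[Problem 2.1(ii)]{BCJ}.
\end{Remark}

\begin{Theorem}\label{exterior}
Let $D=\{|x|>1\}$, let $x,y\in\overline D$ be distinct, and put $Z_t=\vp_t(y)-\vp_t(x)$. Then
\begin{enumerate}[1)]
\item Almost surely $Z_t\ne0$ for all $t\geq0$, and
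$$
\liminf_{t\to\infty}|Z_t|=0,\qquad \limsup_{t\to\infty}|Z_t|=\infty .
$$
\item For every $\xi\in\mathbb R^2$,
$$
\lim_{t\to\infty}\E\exp\Bigl\{\frac{i\,\xi\cdot Z_t}{\sqrt{\ln t}}\Bigr\}=\frac1{1+|\xi|^2/2}.
$$
Thus $Z_t/\sqrt{\ln t}$ converges in law to the value of a planar Wiener process at an independent exponential time of mean $1$. In particular, $|Z_t|\to\infty$ in probability.
\end{enumerate}
\end{Theorem}

Sections \ref{inversion}--\ref{logarithm} contain auxiliary results. Assertions 1)--3) of Theorem \ref{bounded} are proved in Section \ref{proof1}, and assertion 4) in Section \ref{stationary}. The proof of Theorem \ref{exterior} is in Section \ref{proof2} and needs only Lemma \ref{Jlemma}. Section \ref{examples} gives examples.

We use the following known fact \cite{LS,Saisho}. If the boundary of a domain is a finite union of disjoint circles, then \eqref{eq} has exactly one solution for every starting point in its closure and every continuous path $w$. This solution is non-anticipating and depends continuously on $(x,w)$, locally uniformly in time.

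Throughout, $X_t=\vp_t(x)$, $Y_t=\vp_t(y)$, $Z_t=Y_t-X_t$ and $z=y-x$. For a function $G(x,y)$, let $\cD G$ and $\cA G$ be the gradient and the Laplacian of $h\mapsto G(x+h,y+h)$ at $h=0$. It\^o's formula takes the form
\begin{equation}\label{ito}
dG(X,Y)=\cD G\cdot dw+\tfrac12\cA G\,dt+n(X)\cdot\nabla_xG\,dl(x)+n(Y)\cdot\nabla_yG\,dl(y).
\end{equation}
The letters $c,C$ denote positive constants that may change from line to line. In Sections \ref{inversion}--\ref{logarithm} they are absolute and do not depend on $\veps_0$.

\section{Inversion in a circle}\label{inversion}

Put
$$
J(x)=x+1/\bar x .
$$
The components of $J$ are the classical potentials of a flow past a cylinder.

\begin{Lemma}\label{Jlemma}
The normal derivative of $J$ vanishes on the unit circle. Let $x\neq y$ both lie in $\{|\cdot|\ge1\}$ or both lie in $\{0<|\cdot|\le1\}$. Then
\begin{equation}\label{Jbound}
|J(y)-J(x)|=|z|\,\Bigl|1-\frac z{\bar zxy}\Bigr|\ge\frac14\min(|z|,|z|^2),
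\end{equation}
and the function $G=\ln|J(y)-J(x)|$ satisfies
\begin{equation}\label{Jharm}
\cA G=0,\qquad |\cD G|=\frac{|x^{-2}-y^{-2}|}{|J(y)-J(x)|}.
\end{equation}
\end{Lemma}
\begin{proof}
We have $J(se^{i\alpha})=(s+1/s)e^{i\alpha}$, which gives the first assertion. The function
$$
h\mapsto\overline{J(y+h)-J(x+h)}=\bar z+\frac1{y+h}-\frac1{x+h}
$$
is holomorphic. Its value at $h=0$ gives the equality in \eqref{Jbound}. Once this value is known to be non-zero, \eqref{Jharm} follows.

To prove the inequality, let $x=se^{i\alpha}$, $y=s'e^{i\alpha'}$, $d=|s-s'|$ and $b=|e^{i\alpha}-e^{i\alpha'}|$. Then
$$
|z|^2=d^2+ss'b^2,\qquad |J(y)-J(x)|^2\ge d^2\Bigl(1-\frac1{ss'}\Bigr)^2+ss'b^2 .
$$
If $ss'b^2\ge|z|^2/2$, we are done. Otherwise $d\ge|z|/\sqrt2$. Either $ss'\ge1+d$ or $ss'\le1-d$, and in both cases $|1-1/(ss')|\ge d/(1+d)$. Hence $|J(y)-J(x)|\ge\frac12\min(d,d^2)$, which implies \eqref{Jbound}.
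\end{proof}

From here to the end of Section \ref{stationary}, $D$ is the domain \eqref{domain}. By (A) and (B),
$$
R_j\le|a_j|,\qquad R_j\le1/4,\qquad r_j\le\veps_0R_j/4 .
$$
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Put
$$
\chi_j(x)=\chi\Bigl(\frac{|x-a_j|}{R_j}\Bigr),\qquad I_j(x)=a_j+\frac{r_j^2}{\bar x-\bar a_j},\qquad A_j=\Bigl\{\frac{R_j}4\le|x-a_j|\le\frac{R_j}2\Bigr\}.
$$
The following operator is a localized form of the method of images:
$$
\cN g=g+\sum_j\chi_j\,\bigl(g\circ I_j-g(a_j)\bigr)\quad\mbox{on } S.
$$
The terms of the sum have disjoint supports, and $I_j(S)\subset H_j$.

\begin{Lemma}\label{neumann}
Let $g$ be a smooth real function on $\{0<|x|\le1\}$ with zero normal derivative on the unit circle. Suppose that $|\nabla g|\le3/R_j$ on $H_j$ for every $j$. Then $|\cN g-g|\le1$, the normal derivative of $\cN g$ vanishes on $\partial D\setminus\{0\}$, and
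$$
\Delta\cN g=\Delta g+\sum_j\chi_j\,\frac{r_j^4}{|x-a_j|^4}\,(\Delta g)\circ I_j+e,\qquad |e|\le1 .
$$
\end{Lemma}
\begin{proof}
The $j$th term of $\cN g-g$ is bounded by $3r_j/R_j\le1$. On $\partial H_j$ the normal derivatives of $g$ and $g\circ I_j$ are opposite. Since $I_j$ is anticonformal, $\Delta(g\circ I_j)=r_j^4|x-a_j|^{-4}(\Delta g)\circ I_j$. The remainder $e$ consists of the terms containing derivatives of $\chi_j$, so it vanishes outside the annuli $A_j$. On $A_j$,
$$
|g\circ I_j-g(a_j)|\le Cr_j^2R_j^{-2},\qquad|\nabla(g\circ I_j)|\le Cr_j^2R_j^{-3}.
$$
Therefore $|e|\le Cr_j^2R_j^{-4}\le C\veps_0^2$, which is at most $1$ for small $\veps_0$.
\end{proof}

\section{Occupation times}\label{occupation}

Put $V_j=\{2r_j\le|x-a_j|\le3r_j\}$. These rings are pairwise disjoint.

\begin{Lemma}\label{onepoint}
Let $x\in S$. Then
\begin{enumerate}[1)]
\item Equation \eqref{eq} has a unique strong solution $X$, and $X$ never visits $0$.
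\item For every $j$ and every bounded stopping time $\tau$,
$$
\E\tau\le\frac C{r_j^2}\,\E\int_0^\tau\1_{V_j}(X_s)\,ds+C\ln\frac1{r_j}.
$$
\item For $\delta\in(0,1)$ and $t\ge1$,
$$
\E\int_0^t\1_{\{|X_s|<\delta\}}\,ds\le C\delta t .
$$
\end{enumerate}
\end{Lemma}
\begin{proof}
1) Outside any neighbourhood of $0$ the domain coincides with a disc with finitely many holes. So the solution exists, is unique and is adapted to $w$ up to the time $\zeta_\delta=\inf\{t:|X_t|\le\delta\}$, for every $\delta>0$.

Take $g(x)=-\ln|x|+|x|^2/2$. On $H_j$ we have $|\nabla g|\le1/|x|\le2/R_j$, so Lemma \ref{neumann} applies. It gives $\cN g\ge-\ln|x|-1\geq-1$ and $\Delta\cN g\le5$. By It\^o's formula,
$$
\ln(1/\delta)\,P\{\zeta_\delta\le t\}\le\cN g(x)+1+5t/2 .
$$
Hence $\zeta_\delta\to\infty$ almost surely as $\delta\to0$.

2) Fix a smooth function $u$ on $[0,\infty)$ that is constant on $[0,2]$ and satisfies $u(s)=-\ln s$ for $s\ge3$. Put
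$$
g(x)=u\Bigl(\frac{|x-a_j|}{r_j}\Bigr)-\ln|1-\bar a_jx|+\frac{|x|^2}2 .
$$
On the unit circle the radial derivative of $g$ equals
$$
-\Re\frac x{x-a_j}+\Re\frac{\bar a_jx}{1-\bar a_jx}+1=0 .
$$
We have $|\nabla g|\le2$ on $H_j$, and $|\nabla g|\le2/R_i+2\le3/R_i$ on $H_i$ for $i\ne j$. Further, $\Delta g=2$ outside $V_j$, in particular on all the holes, and $\Delta g\ge2-Cr_j^{-2}$ on $V_j$. By Lemma \ref{neumann},
$$
\Delta\cN g\ge1-Cr_j^{-2}\1_{V_j},\qquad|\cN g|\le C\ln(1/r_j).
$$
Apply It\^o's formula up to $\tau\wedge\zeta_\delta$ and let $\delta\to0$.

3) Argue in the same way with
$$
g(x)=\sqrt{|x|^2+\delta^2}-\frac{|x|^2}{2\sqrt{1+\delta^2}} .
$$
Here $|g|\le2$, $|\nabla g|\le1$ and $\Delta g\ge(2\delta)^{-1}\1_{\{|x|<\delta\}}-2$. Hence $\Delta\cN g\ge(2\delta)^{-1}\1_{\{|x|<\delta\}}-5$.
\end{proof}

\section{The logarithm of the distance}\label{logarithm}

We now modify $\ln|z|$ so that the local time terms in \eqref{ito} disappear and the drift stays bounded. Let $S^{(2)}=\{(x,y)\in S\times S:x\ne y\}$.

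\begin{Lemma}\label{logdist}
There is a smooth function $\Phi$ on $S^{(2)}$ such that
\begin{equation}\label{compare}
2\ln|z|-C_1\le\Phi(x,y)\le\ln|z|+C_1
\end{equation}
with an absolute constant $C_1$, and the following holds when $|z|<1/20$.
\begin{enumerate}[1)]
\item $n(x)\cdot\nabla_x\Phi=0$ if $x\in\partial D$, and $n(y)\cdot\nabla_y\Phi=0$ if $y\in\partial D$.
\item $|\cA\Phi|\le C$ and $|\cD\Phi|\le C|z|^{-2}$.
\item If $x\in V_j$ and $|z|\le r_j$, then $|\cD\Phi|\ge c/r_j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $[f]=f(y)-f(x)$ and put
$$
\Theta(x)=\sum_j\chi_j(x)\frac{r_j^2}{\bar x-\bar a_j},\qquad m(x,y)=z+[\Theta].
$$
The first derivatives of $\Theta$ are bounded on $S$. Let $\theta:\mathbb C\to[0,1]$ be smooth, equal to $0$ for $|x|\le0.6$ and to $1$ for $|x|\ge0.8$. Define
\begin{equation}\label{Phi}
\Phi(x,y)=\ln|m(x,y)|+\theta(x)\theta(y)\ln\Bigl|1-\frac z{\bar zxy}\Bigr| .
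\end{equation}
We first show that on $S^{(2)}$
\begin{equation}\label{mbounds}
|z|^2/4\le|m|\le2|z|,\qquad\bigl|\cA\ln|m|\bigr|\le C .
\end{equation}

\emph{Case 1: for some $j$, both points lie within distance $R_j/4$ of $a_j$.} Then
\begin{equation}\label{mJ}
m=r_j\bigl(J(y')-J(x')\bigr),\qquad x'=\frac{x-a_j}{r_j},\quad y'=\frac{y-a_j}{r_j},
\end{equation}
where $|x'|,|y'|\ge1$, and all derivatives of $\chi_j$ vanish at $x$ and $y$. Lemma \ref{Jlemma} gives
$$
\tfrac14\min(|z|,|z|^2/r_j)\le|m|\le2|z|,\qquad\cA\ln|m|=0 .
$$

\emph{Case 2: there is no such $j$.} Put $U_j=B(a_j,R_j/8)$ and
$$
\widetilde\Theta(x)=\sum_j\Bigl(\chi_j(x)-\chi\Bigl(\frac{4|x-a_j|}{R_j}\Bigr)\Bigr)\frac{r_j^2}{\bar x-\bar a_j}.
$$
This function is smooth on $\mathbb C\setminus\{0\}$. In $B(a_j,R_j)$ its derivatives of order $k=1,2$ are bounded by $Cr_j^2R_j^{-1-k}\le C\veps_0^2$. So $\widetilde\Theta$ and its first derivatives are Lipschitz with constant $C\veps_0^2$.

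Outside the discs $U_j$ we have $\Theta=\widetilde\Theta$. On $U_j\cap S$ we have $|\Theta-\widetilde\Theta|\le r_j$. If one of the two points lies in $U_j$, then $|z|\ge R_j/8$, and so $r_j\le2\veps_0|z|$. Consequently,
$$
|[\Theta]|\le(C\veps_0^2+4\veps_0)|z|\le|z|/2
$$
for small $\veps_0$. Thus $|z|/2\le|m|\le2|z|$. Since $|z|\le2$, the first part of \eqref{mbounds} follows.

With the complex derivatives $\partial,\bar\partial$ we have
\begin{equation}\label{Alog}
\cA\ln|m|=\Re\Bigl(\frac{[\Delta\Theta]}m-4\,\frac{[\partial\Theta]\,[\bar\partial\Theta]}{m^2}\Bigr),\qquad
\partial\Theta=\sum_j\partial\chi_j\,\frac{r_j^2}{\bar x-\bar a_j}.
\end{equation}
The last sum is smooth on $\mathbb C\setminus\{0\}$ and vanishes outside the annuli $A_j$. On $A_j$ its derivatives of order $k=0,1,2$ are bounded by $Cr_j^2R_j^{-2-k}\le CR_j^{2-k}$. As $\Delta\Theta=4\bar\partial\partial\Theta$, we get
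$$
|[\partial\Theta]|+|[\Delta\Theta]|\le C|z| .
$$
To bound \eqref{Alog} it remains to check that $|[\partial\Theta][\bar\partial\Theta]|\le C|z|^2$.

If neither point lies in $\bigcup_jU_j$, this holds because $[\bar\partial\Theta]=[\bar\partial\widetilde\Theta]$. Suppose that, say, $x\in U_j$. Then $\partial\Theta(x)=0$, so the product vanishes unless $y\in A_i$ for some $i$. In that case $|z|\ge R_i/8$, whether or not $i=j$. Hence $|\partial\Theta(y)|\le CR_i^2\le C|z|^2$, while $\bar\partial\Theta$ is bounded. This proves \eqref{mbounds}.

Now consider the second term of \eqref{Phi}. Where it is non-zero we have $|x|,|y|\geq0.6$ and $m=z$. There $\Phi$ is a convex combination of $\ln|z|$ and $\ln|J(y)-J(x)|$. So \eqref{compare} follows from \eqref{Jbound} and \eqref{mbounds}.

Let $|z|<1/20$. If $\min(|x|,|y|)>0.8$, then $\Phi=\ln|J(y)-J(x)|$ near $(x,y)$, and 2) follows from Lemma \ref{Jlemma}. If $0.6\le\min(|x|,|y|)\le0.8$, then $0.36\le|xy|\le0.68$. A common translation of $x$ and $y$ does not change $z$, so $\cD$ and $\cA$ of the second term are bounded in this region. If $\min(|x|,|y|)<0.6$, the second term vanishes near $(x,y)$. Together with \eqref{mbounds} and the bound $|\cD\ln|m||\le C/|m|$, this proves 2).

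If $x$ is on the unit circle, then $\min(|x|,|y|)>0.8$, and 1) follows from Lemma \ref{Jlemma}. If $x\in\partial H_j$, then $\theta=0$ near $x$ and $x+\Theta(x)=a_j+r_jJ(x')$ has zero normal derivative. The same applies to $y$. This proves 1).

Under the assumptions of 3) we are in Case 1, with $2\le|x'|\le3$ and $|y'-x'|\le1$. By \eqref{Jharm} and \eqref{mJ},
$$
r_j|\cD\Phi|=\frac{|y'-x'|\,|x'+y'|}{|x'|^2|y'|^2\,|J(y')-J(x')|}\ge\frac{|x'+y'|}{2|x'|^2|y'|^2}\ge\frac1{96}.
$$
\end{proof}

\section{Proof of Theorem \ref{bounded}}\label{proof1}

Existence and uniqueness were proved in Lemma \ref{onepoint}. By uniqueness, after a finite stopping time $\tau$ the pair $(X,Y)$ is the solution started from $(X_\tau,Y_\tau)$ and driven by $w(\tau+\cdot)-w(\tau)$. This gives the strong Markov property and assertion 1).

Let $x\ne y$. Up to the meeting time of $X$ and $Y$, put
$$
L_t=-\Phi(X_t,Y_t).
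$$
By \eqref{compare}, the solutions can meet only if $L$ explodes. By \eqref{ito} and Lemma \ref{logdist}, while $|Z_t|<1/20$ we have
\begin{equation}\label{dL}
dL_t=dN_t+b_t\,dt,\qquad|b_t|\le C,\qquad d\langle N\rangle_t=|\cD\Phi|^2dt,
\end{equation}
where $N$ is a continuous local martingale. Put $\gamma=2\kappa/(1+\kappa)<1$. Constants may now depend on $D$ and on the exponents chosen below.

{\bf Stage 1.} Let $L_0=\lambda$, and let $\tau$ be the exit time of $L$ from $(\lambda/2,2\lambda)$. We claim that for large $\lambda$, uniformly in the starting pair,
\begin{equation}\label{exit}
\E\tau\le C\lambda^\gamma,\qquad P\{L_\tau=2\lambda\}\le\tfrac13+C\lambda^{\gamma-1}.
\end{equation}

Put $k=\lceil\lambda^{2/(1+\kappa)}\rceil$. By (C), $\ln(1/r_j)\le C\lambda^\gamma$ for $j\le k$. By \eqref{compare}, $\ln(1/|Z_t|)\ge\lambda/4-C_1/2$ for $t\le\tau$. So for large $\lambda$ we have $|Z_t|\le\min_{j\le k}r_j$ on $[0,\tau]$. Then \eqref{dL} holds on this interval, and by Lemma \ref{logdist}, 3),
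$$
d\langle N\rangle_t\ge c\sum_{j\le k}r_j^{-2}\1_{V_j}(X_t)\,dt .
$$
Summing the inequalities of Lemma \ref{onepoint}, 2) over $j\le k$, we obtain
$$
k\,\E(\tau\wedge t)\le C\,\E\langle N\rangle_{\tau\wedge t}+Ck\lambda^\gamma .
$$
On the other hand, It\^o's formula for $(L-\lambda)^2$ gives
$$
\E\langle N\rangle_{\tau\wedge t}\le\lambda^2+C\lambda\,\E(\tau\wedge t).
$$
Since $\lambda/k\to0$ and $\lambda^2/k\le\lambda^\gamma$, it follows that $\E(\tau\wedge t)\le C\lambda^\gamma$. Letting $t\to\infty$ gives the first bound in \eqref{exit}. The second follows from
$$
\lambda\bigl(\tfrac12+\tfrac32P\{L_\tau=2\lambda\}\bigr)=\E L_\tau\le\lambda+C\,\E\tau .
$$

{\bf Stage 2.} Fix $s\in(\gamma,1)$. By strict concavity, $\frac13\,2^s+\frac23\,2^{-s}<1$. So \eqref{exit} shows that there is $q<1$ such that, for every sufficiently large $\lambda_0\geq1$,
\begin{equation}\label{contract}
\E L_\tau^s\le q\lambda^s\quad\mbox{whenever }\lambda\ge\lambda_0 .
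\end{equation}
Let $L_0=\lambda>\lambda_0$. Denote by $T$ the hitting time of $\lambda_0$, and put $L^*=\sup_{t\le T}L_t$. We claim that $L$ reaches $\lambda_0$ without exploding, and that
\begin{equation}\label{return}
\E T\le C\lambda^s,\qquad P\{L^*\ge R\}\le C(\lambda/R)^s,\quad R>0 .
\end{equation}

Put $\tau_0=0$. As long as $L_{\tau_i}>\lambda_0$, let $\tau_{i+1}$ be the first time after $\tau_i$ at which $L$ equals $L_{\tau_i}/2$ or $2L_{\tau_i}$. Let $\nu$ be the first $i$ with $L_{\tau_i}\le\lambda_0$. By \eqref{contract} and the strong Markov property,
$$
\E\bigl(L_{\tau_i}^s\1_{\{i<\nu\}}\bigr)\le q^i\lambda^s .
$$
Hence $\nu<\infty$ almost surely. We have $T\le\tau_\nu$ and, by \eqref{exit},
$$
\E\tau_\nu\le C\sum_i\E\bigl(L_{\tau_i}^\gamma\1_{\{i<\nu\}}\bigr)\le C\lambda^s .
$$
Finally, $(L^*)^s\le2^s\sum_{i<\nu}L_{\tau_i}^s$, and Markov's inequality completes the proof of \eqref{return}.

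{\bf Stage 3.} Let $0<p<1-\gamma=\frac{1-\kappa}{1+\kappa}$. Choose $\gamma<s_1<s_2<s_3<1$ with $s_3-s_2>p$. Take $\lambda_0$ so large that Stage 1 applies to all $\lambda\ge\lambda_0$ and Stage 2 applies to both $s_1$ and $s_3$. Put $\sigma_0'=\inf\{t:L_t\le\lambda_0\}$ and, for $i\ge1$,
$$
\sigma_i=\inf\{t\ge\sigma_{i-1}':L_t=2\lambda_0\},\qquad\sigma_i'=\inf\{t\ge\sigma_i:L_t=\lambda_0\}.
$$
By Stage 2, $\sigma_0'$ is finite, and $\sigma_i'$ is finite whenever $\sigma_i$ is.

While $L\in[\lambda_0/2,2\lambda_0]$, the distance $|Z|$ is bounded below by \eqref{compare}. Hence both coefficients in \eqref{dL} are bounded there. So for some $h>0$ and all $i\geq1$, the event $\{\sigma_{i+1}-\sigma_i'\ge h\}$ has conditional probability at least $1/2$ given the past at $\sigma_i'$. It follows that the expected number of the $\sigma_i$ in any time interval of length $1$ is bounded by a constant.

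In particular, $\sigma_i\to\infty$. Therefore $L$ never explodes, and $L_t\le2\lambda_0$ for arbitrarily large $t$. By \eqref{compare}, assertion 2) holds with $\delta_0=e^{-2\lambda_0-C_1}$.

To prove 3), start first from a pair with $L_0=2\lambda_0$. By \eqref{return}, from any state with $\lambda_0<L<R$ the level $\lambda_0$ is reached within time $CR^{s_1}$ with probability at least $1/2$. Using the Markov property repeatedly, we get
$$
P\{T\ge k\}\le P\{L^*\ge R\}+P\{T\ge k,\ L^*<R\}\le CR^{-s_3}+C\exp\{-ckR^{-s_1}\}.
$$
The choice $R=k^{1/s_2}$ gives $P\{T\ge k\}\le C(1+k)^{-s_3/s_2}$, uniformly over such pairs.

Now take any $x\ne y$, $t\ge0$ and $R>2\lambda_0$. If $L_t\ge R$, then either $t\le\sigma_0'$ or $t\in[\sigma_i,\sigma_i']$ for some $i\geq1$. The first case has probability at most $C_{x,y}R^{-s_3}$ by \eqref{return}. In the second case $\sigma_i\in(t-k-1,t-k]$ for some integer $k\ge0$, and the excursion starting at $\sigma_i$ lasts at least $k$ and reaches $R$. By the strong Markov property and the bound on the expected number of the $\sigma_i$,
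$$
P\{L_t\ge R\}\le C_{x,y}R^{-s_3}+C\sum_{k\ge0}\min\bigl(R^{-s_3},(1+k)^{-s_3/s_2}\bigr)\le C'_{x,y}R^{-(s_3-s_2)} .
$$
This bound does not depend on $t$. Since $s_3-s_2>p$ and $\bigl|\ln|Z_t|\bigr|\le L_t^++C$, assertion 3) follows. \qed

\section{Stationary distribution}\label{stationary}

We prove assertion 4) by the Krylov--Bogolyubov argument. By 1) and 2), the two-point motion is a Markov process on $S^{(2)}$.

Fix $x\in S$ and $t>0$. Almost surely the path $(\vp_s(x))_{s\le t}$ stays at a positive distance from $0$. Near this path $D$ coincides with a disc with finitely many holes, where the solution is continuous in the starting point. So $\vp_t(x_k)\to\vp_t(x)$ almost surely whenever $x_k\to x$. Hence the semigroup of the two-point motion preserves bounded continuous functions on $S^{(2)}$.

The sets $\{(x,y)\in S^{(2)}:\min(|x|,|y|,|z|)\ge\delta\}$ are compact. By Lemma \ref{onepoint}, 3) and assertion 3) of the Theorem, the measures
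$$
\frac1t\int_0^tP\{(X_s,Y_s)\in\cdot\,\}\,ds,\qquad t\ge1,
$$
are tight on $S^{(2)}$. Any of their weak limit points as $t\to\infty$ is a stationary distribution on $S^{(2)}$. Theorem \ref{bounded} is proved. \qed

\section{Proof of Theorem \ref{exterior}}\label{proof2}

Now $D=\{|x|>1\}$. The plan is as follows. Up to a bounded error, $Z$ is a time-changed planar Wiener process. The two particles are seldom near the obstacle together, so the clock is close to $2l_t(x)$. The exponential time in the limit is the one familiar from the Kallianpur--Robbins law \cite{KR} and its second-order version \cite{KK}. We do not use these two results, and compute the characteristic function directly.

Constants may depend on $x,y$. The symbols $O_P$ and $o_P$ refer to boundedness and convergence in probability as $t\to\infty$.

{\bf Stage 1.} Put $M_t=J(Y_t)-J(X_t)$. The function $J$ is harmonic and has zero normal derivative on $\partial D$. Hence $d\overline{J(X)}=d\bar w-X^{-2}dw$, and
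$$
d\overline M_t=(X_t^{-2}-Y_t^{-2})\,dw(t).
$$
Thus $\overline M$ is a conformal local martingale. By \cite[Ch.~V, \S2]{RY}, possibly on an extended probability space,
\begin{equation}\label{timechange}
\overline M_t=\beta(Q_t),\qquad Q_t=\int_0^t|X_s^{-2}-Y_s^{-2}|^2ds,
\end{equation}
where $\beta$ is a planar Wiener process started at $\overline M_0$. By the definition of $J$ and \eqref{Jbound},
\begin{equation}\label{MZ}
|M-Z|\le2,\qquad\tfrac14\min(|Z|,|Z|^2)\le|M|\le2|Z| .
\end{equation}
In particular, $M_0\ne0$. So $\beta$ never hits $0$, and $Z$ never vanishes.

We need two bounds for one particle. For $t\ge2$ and Borel $f\ge0$,
\begin{equation}\label{green}
\E l_t(x)\le C\ln t,\qquad\E\int_0^tf(|X_s|)\,ds\le C\ln t\int_1^\infty f(r)\,r\,dr,
\end{equation}
and the same holds for $Y$. Indeed, the function $|x|^2-2\ln|x|\ge|x|^2/2$ has Laplacian $4$ and zero normal derivative. So for stopping times $\tau\le t$ we have $\E|X_\tau|^2\le Ct$, and hence $\E\ln|X_\tau|\le C\ln t$. The first bound now follows by localization from
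\begin{equation}\label{logX}
\ln|X_t|=\ln|x|+\Re\int_0^t\frac{dw(s)}{X_s}+l_t(x).
\end{equation}
It is enough to prove the second bound for continuous $f$. Apply It\^o's formula to $u(|x|)$, where $u(1)=0$ and $u'(r)=\frac2r\int_1^rf(v)v\,dv$. This function has Laplacian $2f$ and zero normal derivative, and $0\le u(r)\le2\ln r\int_1^\infty f(v)v\,dv$.

By \eqref{green}, $\E Q_t\le C\ln t$. Doob's inequality and \eqref{MZ} give
\begin{equation}\label{supZ}
\sup_{s\le t}|Z_s|=O_P(\sqrt{\ln t}).
\end{equation}

{\bf Stage 2.} Let us show that
\begin{equation}\label{cross}
\Gamma_t:=\int_0^t\frac{ds}{|X_s|^2|Y_s|^2}=o_P(\ln t).
\end{equation}
The integrand is at most $1$. Fix $K>1$ and $\veps\in(0,1)$, and split the integral into three parts.

The first part is over the times when $\max(|X_s|,|Y_s|)>K$. By the Cauchy--Schwarz inequality and \eqref{green}, its expectation is at most $CK^{-1}\ln t$.

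The second part is over the times when $|X_s|,|Y_s|\le K$ and $|X_s+Y_s|\le\veps$. Take a smooth function $\psi$ with $\psi(0)=0$, $|\psi'|\le2\veps$ and $\psi''\ge\1_{[-\veps,\veps]}$. Take a smooth function $\eta\ge0$ supported in $B(0,2K)$ and equal to $1$ on $B(0,K)$. The function $G(x,y)=\psi(\Re(x+y))\eta(x)\eta(y)$ satisfies
$$
|G|+|\nabla G|\le C_K\veps,\qquad\cA G\ge4\cdot\1_{\{|x|,|y|\le K,\ |x+y|\le\veps\}}-C_K\veps\,\1_{\{|x|\le2K\}} .
$$
By \eqref{ito} and \eqref{green}, the expectation of the second part is at most $C_K\veps\ln t$.

By \eqref{timechange} and \eqref{MZ}, the remaining part is at most
$$
\frac{K^8}{\veps^2}\int_0^t\frac{|X_s+Y_s|^2}{|X_s|^4|Y_s|^4}\,ds\le\frac{4K^8}{\veps^2}\int_0^t\frac{dQ_s}{|M_s|^2}=\frac{4K^8}{\veps^2}\int_0^{Q_t}\frac{dv}{|\beta(v)|^2}.
$$
The process $\ln|\beta(u)|$ is a linear Wiener process run with the clock $\int_0^u|\beta(v)|^{-2}dv$. With probability tending to $1$ as $u\to\infty$, it stays below $\ln u$ on $[0,u]$. On that event the clock is smaller than the passage time of the linear Wiener process to the level $\ln u$. So the clock is $O_P(\ln^2u)$. Since $Q_t=O_P(\ln t)$, the third part is $o_P(\ln t)$.

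Letting first $t\to\infty$, then $\veps\to0$, and then $K\to\infty$, we obtain \eqref{cross}.

{\bf Stage 3.} Next we prove that
\begin{equation}\label{clock}
\sup_{s\le t}|Q_s-2l_s(x)|=o_P(\ln t).
\end{equation}
For $s\le t$,
$$
\Bigl|Q_s-\int_0^s|X_v|^{-4}dv-\int_0^s|Y_v|^{-4}dv\Bigr|\le2\Gamma_t .
$$
By It\^o's formula, $|X_s|^{-2}-2\int_0^s|X_v|^{-4}dv+2l_s(x)$ is a martingale with quadratic variation $4\int_0^s|X_v|^{-6}dv$. So \eqref{green} gives
$$
\sup_{s\le t}\Bigl|\int_0^s|X_v|^{-4}dv-l_s(x)\Bigr|=O_P(\sqrt{\ln t}),
$$
and the same holds for $Y$.

It remains to compare the two local times. Subtract \eqref{logX} from the same formula for $Y$. We have $\bigl|\ln|Y_s|-\ln|X_s|\bigr|\le|Z_s|$. By \eqref{supZ} and \eqref{cross}, the difference of the stochastic integrals has quadratic variation
$$
\int_0^t\frac{|Z_s|^2\,ds}{|X_s|^2|Y_s|^2}\le\Gamma_t\sup_{s\le t}|Z_s|^2=o_P(\ln^2t).
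$$
Hence $\sup_{s\le t}|l_s(y)-l_s(x)|=o_P(\ln t)$, and \eqref{clock} follows.

{\bf Stage 4.} Fix $\xi\in\mathbb R^2$, and put $k=|\xi|^2$ and $\lambda=\frac12\ln t$. Consider
$$
U^{(1)}_s=\exp\Bigl\{\frac{i\,\xi\cdot M_s}{\sqrt\lambda}+\frac{kQ_s}{2\lambda}\Bigr\},\qquad
U^{(2)}_s=e^{-kl_s(x)/\lambda}\Bigl(1+\frac k\lambda\ln|X_s|\Bigr).
$$
The first process is an exponential local martingale. The second is a local martingale by \eqref{logX}, because $\ln|X_s|=0$ whenever $l_s(x)$ grows. Let $U=U^{(1)}U^{(2)}$ and
$$
\sigma=t\wedge\inf\{s:\ \ln|X_s|\ge2\lambda\ \mbox{ or }\ |Q_s-2l_s(x)|\ge\lambda\}.
$$
For large $t$ we have $|U|\le e^{k/2}(1+2k)$ on $[0,\sigma]$. The drift of $U$ is the covariation of $U^{(1)}$ and $U^{(2)}$. Therefore, by \eqref{green},
\begin{align*}
|\E U_\sigma-U_0|&\le C\lambda^{-3/2}\,\E\int_0^t|X_s|^{-1}|X_s^{-2}-Y_s^{-2}|\,ds\\
&\le C\lambda^{-3/2}\,\E\int_0^t\bigl(|X_s|^{-3}+|Y_s|^{-3}\bigr)ds\le C\lambda^{-1/2}.
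\end{align*}
Since $U_0\to1$, we get $\E U_\sigma\to1$.

For $s\le t$ we have $|X_s-w(s)|\le|x|+l_t(x)=O_P(\ln t)$. Hence both $\lambda^{-1}\ln|X_t|$ and $\lambda^{-1}\sup_{s\le t}\ln|X_s|$ tend to $1$ in probability. Together with \eqref{clock} and \eqref{MZ}, this shows that $P\{\sigma=t\}\to1$ and
$$
U_\sigma-(1+k)\exp\{i\,\xi\cdot Z_t/\sqrt\lambda\}\to0\quad\mbox{in probability}.
$$
By bounded convergence, $\E\exp\{i\,\xi\cdot Z_t/\sqrt\lambda\}\to(1+|\xi|^2)^{-1}$. Replacing $\xi$ by $\xi/\sqrt2$, we obtain assertion 2).

The limit law has no atom at $0$, so $|M_t|\to\infty$ in probability. On the event $\{Q_\infty<\infty\}$ the process $M$ has a finite limit. Hence $Q_\infty=\infty$ almost surely, and $\overline M$ runs through the whole path of $\beta$. This path is unbounded and returns to every neighbourhood of $0$ at arbitrarily large times. Assertion 1) now follows from \eqref{MZ}. \qed

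\section{Examples}\label{examples}

{\bf 1.} Let $j_0\ge16/\veps_0$ be an integer, and let
$$
D=\{0<|x|<1\}\setminus\bigcup_{j\ge j_0}\overline{B(1/j,\,j^{-5})}.
$$
Conditions (A) and (B) hold with $R_j=1/(4j^2)$. After renumbering the holes, (C) holds with every $\kappa\in(0,1)$. So Theorem \ref{bounded} applies, and for $x\ne y$ and every $p\in(0,1)$,
$$
\sup_{t\ge0}P\{|\vp_t(y)-\vp_t(x)|\le\delta\}\le C_{x,y,p}\,\bigl(\ln(1/\delta)\bigr)^{-p},\qquad0<\delta<1 .
$$
In the unit disc itself the distance tends to zero exponentially fast \cite{BCJ}. Since $j_0$ may be arbitrarily large, this convergence is destroyed by removing discs from an arbitrarily small neighbourhood of the centre.

{\bf 2.} By a computation of Vir\'ag \cite[Proposition 2.4]{BCJ}, $\Lambda$ also vanishes for the exterior of an ellipse. Such a domain is, up to similarity, the image of $\{|u|>1\}$ under $f(u)=u+a/u$ with $0<a<1$. Define $J_a$ on its closure by
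$$
J_a(f(u))=f(u)+\overline{au+1/u}=(1+|u|^{-2})(u+a\bar u).
$$
The first expression shows that $J_a(x)-x$ is antiholomorphic and that $J_a$ is uniformly continuous. The second shows that $J_a$ is injective and has zero normal derivative on the ellipse. As in \eqref{timechange}, for $x\neq y$ the process $J_a(Y_t)-J_a(X_t)$ is a time-changed planar Wiener process that does not start at $0$. It cannot converge to $0$, whether its clock is finite or infinite. Hence outside any ellipse
$$
P\bigl\{|\vp_t(y)-\vp_t(x)|\to0\ \mbox{ as }t\to\infty\bigr\}=0,\qquad x\ne y .
$$

\begin{thebibliography}{10}

\bibitem{AP}
O.~V. Aryasova and A.~Yu. Pilipenko.
\newblock On properties of a flow generated by an SDE with discontinuous drift.
\newblock {\em Electron. J. Probab.}, 17:no. 106, 2012.

\bibitem{BC}
K.~Burdzy and Z.-Q. Chen.
\newblock Coalescence of synchronous couplings.
\newblock {\em Probab. Theory Related Fields}, 123:553--578, 2002.

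\bibitem{BCJ}
K.~Burdzy, Z.-Q. Chen, and P.~Jones.
\newblock Synchronous couplings of reflected Brownian motions in smooth domains.
\newblock {\em Illinois J. Math.}, 50:189--268, 2006. arXiv:math/0501486.

\bibitem{BCP}
K.~Burdzy, Z.-Q. Chen, and S.~Pal.
\newblock Brownian earthworm.
\newblock {\em Ann. Probab.}, 41:4002--4049, 2013.

\bibitem{CL1}
M.~Cranston and Y.~Le~Jan.
\newblock On the noncoalescence of a two point Brownian motion reflecting on a circle.
\newblock {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, 25:99--107, 1989.

\bibitem{CL2}
M.~Cranston and Y.~Le~Jan.
\newblock Noncoalescence for the Skorohod equation in a convex domain of $\mathbb R^2$.
\newblock {\em Probab. Theory Related Fields}, 87:241--252, 1990.

\bibitem{KR}
G.~Kallianpur and H.~Robbins.
\newblock Ergodic property of the Brownian motion process.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 39:525--533, 1953.

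\bibitem{KK}
Y.~Kasahara and S.~Kotani.
\newblock On limit processes for a class of additive functionals of recurrent diffusion processes.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 49:133--153, 1979.

\bibitem{LS}
P.~L. Lions and A.~S. Sznitman.
\newblock Stochastic differential equations with reflecting boundary conditions.
\newblock {\em Comm. Pure Appl. Math.}, 37:511--537, 1984.

\bibitem{RY}
D.~Revuz and M.~Yor.
\newblock {\em Continuous martingales and Brownian motion}.
\newblock Springer-Verlag, Berlin, third edition, 1999.

\bibitem{Saisho}
Y.~Saisho.
\newblock Stochastic differential equations for multi-dimensional domain with reflecting boundary.
\newblock {\em Probab. Theory Related Fields}, 74:455--477, 1987.

\end{thebibliography}

\end{document}
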